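\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Proposition}{\sc Proposition}
\newtheorem{Corollary}{\sc Corollary}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On similar submodules of the Drury--Arveson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hardy space on the disk is similar to each of its non-zero submodules. We show that the Drury--Arveson space $H^2_n$ lies at the opposite extreme for $2\le n\le 7$: quasi-similar submodules are equal. For $n\ge 9$ this fails, even for submodules generated by one quadratic polynomial. The case $n=8$ is left open. In every dimension $n\ge2$ we prove that each module map from a submodule into $H^2_n$ is multiplication by a bounded holomorphic function, and that no submodule is similar to a proper submodule of itself.
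\end{abstract}

\maketitle

\section{Introduction}

A basic question about a Hilbert module of holomorphic functions is whether a submodule is determined by its isomorphism class. There are two versions, since the isomorphism may be required to be unitary or only bounded and invertible. For the Hardy space on the disk the answer to both is negative by Beurling's theorem. On the ball $\B^n$ the inner functions of Aleksandrov \cite{Al} likewise give proper copies of the Hardy module inside itself.

Most positive results concern unitary equivalence. Richter \cite{Ri} showed that unitarily equivalent submodules of the Bergman space on the disk coincide. For the Drury--Arveson space $H^2_n$, $n\ge2$, Guo, Hu and Xu \cite{GHX} reached the same conclusion when the submodules are nested or one of them is generated by polynomials. Douglas and Sarkar \cite{DS} studied in general which modules contain an isometric copy of themselves. Such arguments rest on exact norm identities, which a similarity destroys. Indeed, the Bergman space on the disk is similar to the submodule generated by $z$. The main result on similarity is the rigidity theorem of Douglas, Paulsen, Sah and Yan \cite{DPSY}, which applies to closures of ideals of height at least two. Douglas \cite[Section 5]{Do} pointed out that it leaves out principal ideals, and asked, for the Bergman space, what similarity of cyclic submodules implies about their generators.

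In this paper we study similarity for arbitrary submodules of $H^2_n$, $n\ge 2$. There are three groups of results.

First, in every dimension, a module map from a submodule $\clm$ into $H^2_n$ is multiplication by a bounded holomorphic function (Theorem \ref{maps}), and $\clm$ is never similar to a proper submodule of itself (Theorem \ref{nested}). The starting point is a maximum principle for quotients (Theorem \ref{max}). Second, for $2\le n\le7$ every such map sends $\clm$ into $\clm$, so that \emph{quasi-similar submodules of $H^2_n$ are equal} (Theorem \ref{rigid}). To prove this we show that $|g|\le|f|$ on the sphere forces $g$ into the submodule $[f]$ generated by $f$ (Theorem \ref{dom}). Third, both of these last statements are false for all $n\ge9$ (Theorem \ref{counter}). We have not been able to decide them for $n=8$.

The implication $|g|\le|f|\Rightarrow g\in[f]$ was proved for the Dirichlet space by Richter and Sundberg \cite{RS}. Aleman, Perfekt, Richter, Sundberg and Sunkes \cite{APRSS} proved it, assuming the inequality throughout the ball, for complete Pick Besov spaces defined by one derivative. This covers $H^2_n$ for $n\le3$. In higher dimensions they showed, for multipliers, that a power of $g$ lies in $[f]$. A dimension threshold has also been found recently for the different problem of whether $|f|\ge1$ implies $1/f\in H^2_n$ \cite{Rec}. We make no use of these results.

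For $\nu>0$ let $\clh_\nu$ be the space on $\B^n$ with reproducing kernel $(1-\langle z,w\rangle)^{-\nu}$. If $f=\sum f_k$ is the homogeneous expansion and $\sigma$ is normalized measure on the sphere, then
\[
\|f\|_\nu^2=\sum_k\gamma_k\|f_k\|^2_{L^2(\sigma)},\qquad \gamma_k=(n)_k/(\nu)_k .
\]
Thus $\clh_1=H^2_n$ and $\clh_n$ is the Hardy space. Throughout, $n\ge2$. We treat the whole range $0<\nu\le n-1$, since this requires no extra work.

A \emph{submodule} is a closed subspace invariant under $\C[z]$, and a \emph{module map} is a bounded $\C[z]$-linear map. Two submodules are \emph{similar} if there is an invertible module map between them, and \emph{quasi-similar} if there are injective module maps with dense range in both directions. Functions holomorphic near the closed ball are multipliers, and submodules are invariant under them. We often use that a bounded sequence in $\clh_\nu$ which converges pointwise converges weakly. The letters $C,c$ denote positive constants that may change from line to line.

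We begin by passing from a module map to the boundary.

\begin{Lemma}\label{bdry}
Let $0<\nu\le n$ and $f,g\in\clh_\nu$. If $\|pg\|_\nu\le\|pf\|_\nu$ for all polynomials $p$, then $|g|\le|f|$ a.e.\ on $\partial\B^n$.
\end{Lemma}

\begin{proof}
On the sphere $\sum_{|\alpha|=k}\frac{k!}{\alpha!}|z^\alpha|^2=1$. Since $\gamma_{k+j}/\gamma_k$ decreases to $1$ as $k\to\infty$, for $F$ in $\clh_\nu$ we have
\[
\frac1{\gamma_k}\sum_{|\alpha|=k}\frac{k!}{\alpha!}\|z^\alpha F\|_\nu^2=\sum_j\frac{\gamma_{k+j}}{\gamma_k}\|F_j\|_{L^2(\sigma)}^2\longrightarrow\|F\|^2_{L^2(\sigma)} .
\]
Hence $\int|p|^2(|f|^2-|g|^2)\,d\sigma\ge0$ for all $p$. Letting $p$ tend uniformly to a Szeg\H{o} kernel, we see that the Poisson--Szeg\H{o} integral of $|f|^2-|g|^2$ is non-negative. The result follows on taking boundary values.
\end{proof}

\section{Module Maps}

On the disk, an inequality $|g|\le|f|$ on the boundary need not persist inside, because $f$ may have an inner factor. The same is true in the Hardy space of the ball. Half a derivative of additional smoothness changes this.

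\begin{Theorem}\label{max}
If $f,g\in\clh_{n-1}$ and $|g|\le|f|$ a.e.\ on $\partial\B^n$, then $|g|\le|f|$ on $\B^n$.
\end{Theorem}

\begin{proof}
Write $Lf$ for the vector with entries $\bar z_i\partial_jf-\bar z_j\partial_if$, $i<j$. By Lagrange's identity,
\[
|Lf|^2=|z|^2|\nabla f|^2-\Big|\sum z_j\partial_jf\Big|^2 .
\]
The vectors $Lf_k$ are orthogonal in $L^2(\sigma)$, and $\|Lf_k\|^2=(n-1)k\|f_k\|^2$ there. Hence the functions $\zeta\mapsto(Lf)(r\zeta)$ converge in $L^2(\sigma)$ as $r\to1$. The same holds for $g$.

We may assume $f\ne0$. Put $h=g/f$ and suppose that $|h(a)|>1$ at a point where $f(a)\ne0$. Choose an open disk $D$ about $h(a)$ whose closure misses the closed unit disk, and let $\Omega=\{f\ne0,\ h\in D\}$. For almost every $\zeta$ the function $f$ has a non-zero radial limit at $\zeta$, and $h$ has a radial limit of modulus at most one. So $r\zeta\notin\Omega$ for $r$ near $1$, and therefore
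\begin{equation}\label{flux}
\lim_{r\to1}\int_{\{\zeta\,:\,r\zeta\in\Omega\}}\big(|Lf|^2+|Lg|^2\big)(r\zeta)\,d\sigma(\zeta)=0 .
\end{equation}

Fix $r<1$. Take a smooth function $\chi$ which vanishes near $1$, with $\chi''\ge0$ compactly supported in $(r^2,1)$ and $\int\chi''=1$. Then $\chi\ge0$, $\chi'\le0$, and $\chi'=-1$ on $[0,r^2]$. For $\lambda$ in $D$ let $V$ be the hypersurface $\{g=\lambda f\}$. Let $\Delta_V$ be its Laplacian and $z^T$ the projection of $z$ on its tangent space. Stokes' theorem holds on analytic sets (Lelong's theorem, see \cite{Ch}), and $|f|^2$ is subharmonic on $V$. Thus
\[
0\le\int_V\chi(|z|^2)\,\Delta_V|f|^2=4\int_V|f|^2\big((n-1)\chi'(|z|^2)+\chi''(|z|^2)|z^T|^2\big).
\]
Where $f\ne0$ we have $|z^T|^2|\nabla h|^2=|Lh|^2$. Integrating over $\lambda\in D$ with the coarea formula gives
\[
(n-1)\int_{\Omega\cap r\B^n}|f|^2|\nabla h|^2\le\int_\Omega\chi''(|z|^2)\,|fLh|^2 .
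\]
Now $fLh=Lg-hLf$ and $h$ is bounded on $\Omega$. By \eqref{flux} the right side tends to $0$ as $r\to1$. Hence $\nabla h=0$ on $\Omega$, and $h$ is a constant of modulus greater than one. This contradicts the hypothesis.
\end{proof}

Taking $g=1$ one recovers the result of Bedford and Taylor \cite{BT} that the gradient of a non-constant inner function is not square integrable over the ball.

\begin{Theorem}\label{maps}
Let $0<\nu\le n-1$, let $\clm$ be a submodule of $\clh_\nu$, and let $X\colon\clm\to\clh_\nu$ be a module map. Then there is $h$ in $H^\infty(\B^n)$ with $\|h\|_\infty\le\|X\|$ such that $Xf=hf$ for all $f$ in $\clm$.
\end{Theorem}

\begin{proof}
By Lemma \ref{bdry} and Theorem \ref{max}, $|Xf|\le\|X\|\,|f|$ on $\B^n$ for every $f$ in $\clm$. So for $f\ne0$ the quotient $Xf/f$ extends to a holomorphic function bounded by $\|X\|$. Apply the same inequality at the point $z$ to the function $f_2(z)f_1-f_1(z)f_2$. This gives $f_2Xf_1=f_1Xf_2$, so the quotient does not depend on $f$.
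\end{proof}

\begin{Corollary}
For $0<\nu\le n-1$, quasi-similar submodules of $\clh_\nu$ generate the same sheaf of ideals on $\B^n$, and unitarily equivalent submodules are equal.
\end{Corollary}

\begin{proof}
If $h\clm$ is dense in $\cln$, then the germs of elements of $\cln$ lie in the ideals generated by $\clm$, since local ideals are closed under locally uniform convergence. If $X$ is unitary and $\clm\neq(0)$, then both $h$ and $1/h$ are bounded by one, so $h$ is constant.
\end{proof}

\section{Nested Case}

From now on $0<\nu\le n-1$. We fix
\[
s=(n-\nu)/2,\qquad q=\text{the least integer}>s,\qquad m=2q,\qquad N=(n+2)m .
\]

It is convenient to work on the Siegel domain
\[
U=\{w=(w',w_n)\colon\ \rho(w)=2\operatorname{Re}w_n-|w'|^2>0\},
\]
using the Cayley transform $w'=z'/(1-z_n)$, $2w_n=(1+z_n)/(1-z_n)$. The map $f\mapsto(1-z_n)^\mu f$ is unitary from $\clh_\mu$ onto the space $\clk_\mu$ with kernel $(w_n+\bar a_n-\langle w',a'\rangle)^{-\mu}$. We use it to transport submodules.

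Let $\HH=\partial U$, with Lebesgue measure $dx$ in the variables $(x',\operatorname{Im}x_n)$. For $x$ in $\HH$ and $t>0$ write $(x,t)=x+te_n$. Put $\partial=\partial/\partial w_n$ and $F_t(w)=F(w+te_n)$.

Functions in $\clk_\mu$ satisfy $|F|\le\|F\|_\mu\,\rho^{-\mu/2}$, so $\partial$ is injective on $\clk_\mu$. Differentiating the kernel then shows that $\partial$ is a multiple of a unitary from $\clk_\mu$ onto $\clk_{\mu+2}$. For $\mu>n$, $\clk_\mu$ is the Bergman space with weight $\rho^{\mu-n-1}$. This gives the known formula (cf.\ \cite{AMPS})
\begin{equation}\label{norm}
\|F\|_\mu^2=c_{i,\mu}\int_0^\infty t^{2i+\mu-n}\,\|\partial^iF(\cdot,t)\|_2^2\,\frac{dt}t\qquad(2i+\mu>n),
\end{equation}
where $\|\cdot\|_2$ is the norm of $L^2(\HH)$. Conversely, a holomorphic $F$ is in $\clk_\mu$ if this integral is finite and $F_t\to0$ pointwise as $t\to\infty$.

We shall use Cauchy's estimate $|\partial^jh(x,t)|\le C_jt^{-j}\|h\|_\infty$. We shall also use Hardy's inequality: for $a>0$ the operator $\phi\mapsto\int_v^\infty(v/\tilde v)^a\phi(\tilde v)\,d\tilde v/\tilde v$ is bounded on $L^2(dv/v)$.

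Call $f$ \emph{tame} if $f\in\clk_{\nu+l}$ for $l=0,1,\dots,2N$. Since $\clh_\nu\subset\clh_{\nu+l}$, the function $(1-z_n)^{2N}f$ is tame for every $f$ in $\clk_\nu$.

\begin{Lemma}\label{tame}
{\rm(a)} For every $f$ in $\clk_\nu$ we have $[(1-z_n)^{2N}f]=[f]$.

{\rm(b)} If $f$ is tame, $h\in H^\infty(U)$ and $t>0$, then $h_tf\in[f]$.
\end{Lemma}

\begin{proof}
(a) The multipliers $(1+2\eps w_n)^{-1}$ are dilates of one another, so they have the same norm. They tend to $1$ pointwise as $\eps\to0$. Each is $1-z_n$ times a function holomorphic near the closed ball. Hence $f\in[(1-z_n)f]$, and we iterate.

(b) The derivatives $\partial^jh_t$ are bounded, and $\partial^if\in\clk_{\nu+2N}$ for $0\le i\le N$. By \eqref{norm}, $\|h_tf\|_\nu\le C(f,t)\|h\|_\infty$. If $h$, viewed on $\B^n$, is holomorphic near the closed ball, then so is $h_t$, and $h_tf\in[f]$. In general, approximate $h$ boundedly and pointwise by the functions $h(rz)$.
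\end{proof}

The next theorem extends from unitary equivalence to similarity the result on nested submodules in \cite{GHX}, and with it Corollary 1 of \cite{DS}.

\begin{Theorem}\label{nested}
Let $0<\nu\le n-1$. If $\cln\subseteq\clm$ are similar submodules of $\clh_\nu$, then $\cln=\clm$.
\end{Theorem}

\begin{proof}
Assume $\clm\neq(0)$. By Theorem \ref{maps}, $\cln=h\clm$ with $h$ and $1/h$ bounded. Take $f_0$ in $\clm$ and put $f=(1-z_n)^{2N}f_0$. For $k\ge1$ the functions $h^kf$ are tame and lie in $\cln$. Let
\[
u^t=f\,(1-h/h_t)^{2N}.
\]
By Lemma \ref{tame}(b), $f-u^t\in\cln$. Also $u^t\to0$ pointwise as $t\to0$. It suffices to show that $\|u^t\|_\nu$ stays bounded, for then $f\in\cln$, and $f_0\in\cln$ by Lemma \ref{tame}(a).

Put $\Psi(w,\lambda)=f(w)(1-h(w)/\lambda)^{2N}$ and $G=\sum_{k\le2N}|\partial^N(h^kf)|$. By the chain rule, $\partial^Nu^t(x,v)$ is a finite sum of terms
\[
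O\big((v+t)^{i-N}\big)\cdot\partial^i\partial_\lambda^l\Psi\big((x,v),\lambda\big),\qquad i+l\le N,\quad\lambda=h(x,v+t).
\]
For this fixed $\lambda$, the function $\partial_\lambda^l\Psi(\cdot,\lambda)$ is a combination of the $h^kf$ with bounded coefficients. It is divisible by $(h-\lambda)^N$, so it vanishes to order $N$ at $(x,v+t)$. For $i<N$, Taylor's formula therefore bounds the term by
\[
C(v+t)^{i-N}\int_v^{v+t}(\tilde v-v)^{N-i-1}G(x,\tilde v)\,d\tilde v\le C\int_v^\infty G(x,\tilde v)\,\frac{d\tilde v}{\tilde v}.
\]
For $i=N$ it is at most $CG(x,v)$. Hardy's inequality and \eqref{norm} give $\|u^t\|_\nu\le C\sum_{k\le2N}\|h^kf\|_\nu$.
\end{proof}

\section{A Counting Estimate}

When the submodules are not nested, the powers $h^kf$ need not lie in the space. We shall instead have to control the set where the normal derivative of $f$ dominates both $f$ and its complex tangential derivatives. For a polynomial, such boundary points form a complex tangential set, of dimension at most $n-1$. In this section we prove a quantitative version which allows the polynomial to change from point to point. Transferring semialgebraic bounds to general functions through Taylor polynomials is an idea of Yomdin \cite{Yo}.

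For $x$ in $\HH$ and $r>0$ define affine automorphisms of $U$ by
\[
T_xw=(w'+x',\ w_n+x_n+\langle w',x'\rangle),\qquad\delta_rw=(rw',r^2w_n).
\]
The maps $T_x$ make $\HH$ into the Heisenberg group, and $dx$ is a left and right Haar measure. Put $d(y)=|2y_n|^{1/2}$ and $d(x,y)=d(T_x^{-1}y)$. This is the Kor\'anyi metric. It satisfies $|x'-y'|\le d(x,y)$, and balls of radius $r$ have measure $cr^{2n}$.

The operators $\partial$ and $Z_k=\partial/\partial w_k+\bar w_k\partial$, $k<n$, commute with each other and with $T_x$. We write $Z=(Z_1,\dots,Z_{n-1})$. For holomorphic $P$,
\begin{equation}\label{dP}
dP=\sum_{k<n}Z_kP\,dw_k+\partial P\,\theta,\qquad\theta=dw_n-\sum_{k<n}\bar w_k\,dw_k .
\end{equation}

In this section all holomorphic polynomials have degree less than $m$, and constants depend only on $n$ and $m$. Put $\Sigma=\{y\in\HH\colon d(y)=1\}$ and
\[
\mathcal C(P,\eps)=\{y\in\HH\setminus\{0\}\colon\ |P(y)|\le\eps d(y)^2,\ |ZP(y)|\le\eps d(y),\ |\partial P(y)|\ge1\}.
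\]
By a \emph{projection} we mean a real linear map $\C^{n-1}\to\R^{n-1}$ of norm at most one.

We use three facts about semialgebraic families.
\begin{itemize}
\item A family of subsets of $\R$ has a uniformly bounded number of components \cite{vdD}.
\item A family of functions on an interval is piecewise $C^1$ and monotone, with a uniformly bounded number of pieces \cite{vdD}.
\item A Hausdorff limit of members of a bounded family of compact sets is semialgebraic \cite{LS}.
\end{itemize}

\begin{Lemma}\label{cone}
There is $\eps>0$ with the following property. Let $\Gamma\subset\Sigma$ be compact, and suppose that every point $\delta_r\gamma$, with $\gamma\in\Gamma$ and $1\le r\le2$, lies within Euclidean distance $\eps$ of $\mathcal C(P,\eps)$. Then there is a projection $\pi$ with $|\pi\gamma'|\ge\eps$ for all $\gamma$ in $\Gamma$.
\end{Lemma}

\begin{proof}
Otherwise there are counterexamples $P_k,\Gamma_k$ with $\eps_k\to0$. Let $Y_k=\mathcal C(P_k,\eps_k)\cap\{1/2\le d(y)\le3\}$. Passing to a subsequence, $Y_k\to Y$ and $\Gamma_k\to\Gamma$ in the Hausdorff metric. The set $Y$ is semialgebraic and contains $\delta_r\Gamma$ for $1\le r\le2$.

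We claim that $\theta$ vanishes along every semialgebraic $C^1$ arc $\alpha\colon[0,1]\to Y$. Let $\alpha_k(t)$ be the lexicographically least point of $Y_k$ nearest to $\alpha(t)$. Then $\alpha_k\to\alpha$ uniformly, and the $\alpha_k$ belong to one semialgebraic family. So $[0,1]$ splits into boundedly many intervals, inside each of which $\alpha_k$ is $C^1$ and the real coordinates of $\alpha_k$ and $P_k\circ\alpha_k$ are monotone. Summing over these intervals,
\[
\int|\dot\alpha_k|\le C,\qquad\int|d(P_k\circ\alpha_k)|\le C\eps_k .
\]
By \eqref{dP}, $\int|\alpha_k^*\theta|\le C\eps_k$. The jumps of $\alpha_k$ are bounded in number and tend to zero. Hence $\dot\alpha_k\,dt\to\dot\alpha\,dt$ weakly as measures, and $\alpha^*\theta=0$. This proves the claim.

Decompose $Y$ into finitely many smooth semialgebraic manifolds. On each of them $\theta$ vanishes, and hence so does $d\theta=\sum dw_k\wedge d\bar w_k$. So $w\mapsto w'$ maps each tangent space injectively onto an isotropic subspace of $\C^{n-1}$. Thus $\dim Y\le n-1$, and the compact semialgebraic set
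\[
\Gamma^*=\{\gamma\in\Sigma\colon\ \delta_r\gamma\in Y\text{ for }1\le r\le2\}\supseteq\Gamma
\]
has dimension at most $n-2$.

Along the arc $r\mapsto\delta_r\gamma$ we have $\theta=2ir\operatorname{Im}\gamma_n\,dr$. So $\operatorname{Im}\gamma_n=0$ and $|\gamma'|=1$ on $\Gamma^*$. For each such $\gamma$, the condition $\pi\gamma'=0$ has codimension $n-1$ in the space of linear maps $\pi$. Therefore a generic projection satisfies $\pi\gamma'\ne0$ on all of $\Gamma^*$. Then $|\pi\gamma'|\ge c$ on $\Gamma_k$ for large $k$, a contradiction.
\end{proof}

We keep this value of $\eps$.

\begin{Proposition}\label{count}
Let $0<\tau\le R$, and let $E\subset\HH$ be a $\tau$-separated set of diameter at most $R$. Suppose that for each $x$ in $E$ there is a polynomial $P_x$ such that, for all $y$ in $E\setminus\{x\}$,
\[
|P_x(y)|\le\eps d(x,y)^2,\qquad|ZP_x(y)|\le\eps d(x,y),\qquad|\partial P_x(y)|\ge1 .
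\]
Then $\#E\le C(R/\tau)^{n-1}$.
\end{Proposition}

\begin{proof}
Fix a finite $\eps/2$-dense set $\Pi$ of projections, and put $c_0=\eps/2$. Cover $\Sigma$ by finitely many compact semialgebraic sets $\Sigma_i\subset\Sigma$ of Euclidean diameter at most $\eps/4$. For any $P$, we can split $(0,\infty)$ into at most $J_0$ intervals $I$, on each of which the set of indices $i$ with $\delta_r\Sigma_i\cap\mathcal C(P,\eps)\ne\emptyset$ does not depend on $r$. Here $J_0$ is independent of $P$.

If $\sup I>4\inf I$, then $I$ contains an interval $[r,2r]$. Apply Lemma \ref{cone} to $r^{-2}P\circ\delta_r$ and to the union of the $\Sigma_i$ that occur. We obtain $\pi$ in $\Pi$ such that $|\pi y'|\ge c_0d(y)$ whenever $y\in\mathcal C(P,\eps)$ and $d(y)\in I$.

Say that $x\in E$ has \emph{type $J$ at scale $r$} if there are radii $r=r_0\ge r_1\ge\dots\ge r_J=\tau$ and $\pi_1,\dots,\pi_J$ in $\Pi$ such that
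\[
y\in E,\quad4r_i<d(x,y)<r_{i-1}\quad\Longrightarrow\quad|\pi_i(y'-x')|\ge c_0d(x,y).
\]
Such a point also has type $J$ at every scale between $\tau$ and $r$. Applying the previous paragraph to $P_x\circ T_x$, we see that every point of $E$ has type $J_0$ at scale $R$. So it is enough to prove, by induction on $J$, that a ball of radius $r$ contains at most $C_J(r/\tau)^{n-1}$ points of type $J$ at scale $r$. For $J=0$ we have $r=\tau$, and this is clear.

Let $F$ be such a set of points, with $J\ge1$. After splitting $F$ into boundedly many parts, we may assume that its diameter is less than $r$ and that $\pi_1=\pi$ is the same for all its points. Write $r_1(x)$ for the radius $r_1$ belonging to $x$, and put
\[
\varrho(x)=\min_{y\in F}\big(r_1(y)+d(x,y)\big),\qquad x\in F.
\]
This function is $1$-Lipschitz, and $\tau\le\varrho\le r_1$. For $y,z$ in $F$ we have $d(y,z)\le4r_1(y)+c_0^{-1}|\pi(z'-y')|$. Choosing $y$ to attain the minimum for $x$, we get
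\begin{equation}\label{graph}
d(x,z)\le C\varrho(x)+c_0^{-1}|\pi(z'-x')|,\qquad x,z\in F.
\end{equation}

By Vitali's lemma there are points $x_i$ in $F$, with $\varrho_i=\varrho(x_i)$, such that the balls $B(x_i,\varrho_i/10)$ are disjoint and the balls $B(x_i,\varrho_i/2)$ cover $F$. Points of $F$ in $B(x_i,\varrho_i/2)$ have $r_1\ge\max(\tau,\varrho_i/2)$, so they have type $J-1$ at that scale. By induction, $\#F\le C\sum(\varrho_i/\tau)^{n-1}$.

Consider the balls in $\R^{n-1}$ with centers $\pi x_i'$ and radii $c_0\varrho_i/4$. Suppose two of them meet and $\varrho_i\le\varrho_j$. Then \eqref{graph} gives $d(x_i,x_j)\le C\varrho_i+\varrho_j/2$. Since $\varrho_j\le\varrho_i+d(x_i,x_j)$, both $\varrho_j$ and $d(x_i,x_j)$ are at most $C\varrho_i$. By the disjointness above, these Euclidean balls have bounded overlap. They lie in a ball of radius $2r$, so $\sum\varrho_i^{n-1}\le Cr^{n-1}$.
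\end{proof}

\section{Low Dimensional Case}

In this section we assume in addition that
\begin{equation}\label{range}
\kappa:=2\nu+4\ge n-1 .
\end{equation}
For $\nu=1$ this says that $n\le7$. Constants may now depend on $\nu$ and on the functions involved, but never on points or scales.

Put $u_{x,r}=u\circ T_x\circ\delta_r$. Fix a compact convex set $W\subset U$ containing the ball $\{|w-e_n|\le1/2\}$, the point $e_n/4$, and the points $(y,1)$ with $d(y)\le1$. We measure the distance of $u$ from polynomials by
\[
\omega_u(x,r)=\max_{|\alpha|=m}\ \max_W|D^\alpha u_{x,r}|,
\]
where $D^\alpha$ denotes holomorphic partial derivatives. Given $\tau>0$, let $r_l=2^l\tau$ for $l\ge0$. Let $\mathcal B_l$ be the cover of $\HH$ by balls of radius $r_l$ centered at the points of a maximal $r_l$-separated set.

\begin{Lemma}\label{energy}
For $\mu\ge\nu$ and $u$ in $\clk_\mu$,
\[
\sum_{l\ge0}\ \sum_{B\in\mathcal B_l}r_l^{2\mu}\sup_{x\in B}\omega_u(x,r_l)^2\le C\|u\|_\mu^2 .
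\]
In particular, $\int_\HH\omega_u(x,r)^2\,dx\le Cr^{2n-2\mu}\|u\|_\mu^2$ for all $r>0$.
\end{Lemma}

\begin{proof}
Let $G=\sum_{|\beta|+j=m}t^{|\beta|+2j}|Z^\beta\partial^ju|^2$, a function of $(x,t)$. Rescale $B$ to the unit ball, write $\partial/\partial w_k=Z_k-\bar w_k\partial$, and use the mean value inequality. This bounds $\sup_B\omega_u^2$ by $Cr_l^{-2n}\int_{\tilde B}G\,dx\,dt/t$, where $\tilde B$ is the image of a fixed compact subset of $U$. The sets $\tilde B$ have bounded overlap, and $t$ is comparable to $r_l^2$ on $\tilde B$. So the sum is at most $C\iint t^{\mu-n}G\,dx\,dt/t$.

In each term of this integral the exponent of $t$ is $|\beta|+2j+\mu-n\ge m-2s>0$. Moreover, $Z^\beta\partial^ju$ and its $t$-derivatives tend to $0$ as $t\to\infty$. Applying Hardy's inequality $m$ times, we may replace $u$ by $\partial^mu$ and insert a factor $t^{2m}$. Cauchy's estimates on the rescaled balls then give the bound $C\iint t^{2m+\mu-n}|\partial^mu|^2\,dx\,dt/t$. By \eqref{norm}, this is $C\|u\|_\mu^2$.
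\end{proof}

Put $k(t)=3+\log^+(1/t)$ and $\Lambda(t)=k(t)\log k(t)$. The function $\Lambda$ is non-increasing, and
\begin{equation}\label{diverge}
\int_0^1\frac{dt}{t\Lambda(t)}=\infty .
\end{equation}
At the point $(x,t)$ define
\[
\beta_u=\frac{t|\partial u|}{|u|+t^{1/2}|Zu|+t|\partial u|},
\]
with $\beta_u=0$ where $\partial u=0$. This quantity is invariant under $T_x$ and $\delta_r$. The next result is the main estimate of the paper, and its proof is the only place where \eqref{range} is used.

\begin{Proposition}\label{main}
If $u$ is tame, then for all $t>0$
\[
t^{2-2s}\int_\HH\big(|\partial u|^2\beta_u^{2n+2}\big)(x,t)\,dx\le C\Lambda(t).
\]
\end{Proposition}

\begin{proof}
Let $\tau=\sqrt t$ and $A\ge1$, and let $\eps_1<1$ be a small constant chosen below. For $\eta\in2^{\mathbb Z}$ let $E_\eta$ be a maximal $A\tau/\eps_1$-separated subset of
\[
\{x\colon\ \eta\le|\partial u(x,t)|<2\eta,\ \ \beta_u(x,t)\ge1/A\}.
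\]
We shall prove that, uniformly in $A$,
\begin{equation}\label{goal}
\sum_\eta\eta^2\,\#E_\eta\le C\tau^{-\kappa}\Lambda(t).
\end{equation}
Since $t^{2-2s}\tau^{2n-\kappa}=1$, this gives $t^{2-2s}\int_{\{\beta_u\ge1/A\}}|\partial u|^2\,dx\le CA^{2n}\Lambda(t)$. The proposition follows by summing over dyadic $A$.

The separation was chosen so that, for distinct $x,y$ in $E_\eta$,
\begin{equation}\label{sing}
|u_t(y)|\le2\eps_1\eta\,d(x,y)^2,\qquad|Zu_t(y)|\le2\eps_1\eta\,d(x,y),\qquad|\partial u_t(y)|\ge\eta .
\end{equation}

\emph{Step 1: Taylor polynomials.} Put $o_l(x)=r_l^{-2}\omega_u(x,r_l)$. Take the Taylor polynomial of $u$ of degree $m-1$ at $(x,r_l^2)$, and let $P_{x,l}$ be its composition with $w\mapsto w+te_n$. Thus $P_{x,0}$ agrees with $u_t$ to first order at $x$. Put $\Delta_{x,l}=P_{x,l-1}-P_{x,l}$ for $l\ge1$. For a polynomial $G$, let $\|G\|_{x,l}$ be the largest modulus of a coefficient of $r_l^{-2}G_{x,r_l}$. Taylor's theorem on $W$, together with $t\le r_l^2$, gives
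\[
\|\Delta_{x,l}\|_{x,l}\le Co_l(x),\qquad\|P_{y,l}-P_{x,l}\|_{y,l}\le Co_l(y)\quad\text{if }d(x,y)\le r_l .
\]
Also $\partial P_{x,l}(x)\to0$ as $l\to\infty$, because $|u|\le C\rho^{-\nu/2}$. Hence $\eta\le C\sum_lo_l(x)$ for $x$ in $E_\eta$. So, if $\eps_1$ is small, there is a least integer $L(x)\ge0$ with
\[
\sum_{l\le L(x)}o_l(x)>\eps_1\eta .
\]

\emph{Step 2: a packing bound.} We claim that each ball of radius $r_l$ contains at most $C2^{l(n-1)}$ points $x$ of $E_\eta$ with $L(x)\ge l$. This is clear for $l=0$. Otherwise put $M=l-1$. It suffices to count a set $E$ of such points of diameter at most $r_M$.

For a polynomial $G$ let $J_xG(w)=G(x)+\sum_{k<n}Z_kG(x)(w_k-x_k)$. For $x$ in $E$ define
\[
P_x=P_{x,M}+\sum_{i=1}^MJ_x\Delta_{x,i}.
\]
Let $y\in E\setminus\{x\}$, and let $j\le M$ be least with $d(x,y)\le r_j$. Then $r_j\le2d(x,y)$. Write
\[
|G|_*=r_j^{-2}|G(y)|+r_j^{-1}|ZG(y)|+|\partial G(y)|.
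\]
For $i\le j$ we have $|G|_*\le C\|G\|_{y,i}$ and $|J_xG|_*\le C\|G\|_{x,i}$. For $i>j$ we have $|G-J_xG|_*\le C\|G\|_{x,i}$. Indeed, $(G-J_xG)\circ T_x$ contains only monomials of weight at least two, where $w'$ has weight one and $w_n$ has weight two. Now
\[
P_{y,0}-P_x=\sum_{1\le i\le j}\big(\Delta_{y,i}-J_x\Delta_{x,i}\big)+\big(P_{y,j}-P_{x,j}\big)+\sum_{j<i\le M}\big(\Delta_{x,i}-J_x\Delta_{x,i}\big).
\]
Therefore
\[
|u_t-P_x|_*\le C\sum_{i\le M}\big(o_i(x)+o_i(y)\big)\le C\eps_1\eta .
\]
By \eqref{sing}, the polynomials $2P_x/\eta$ satisfy the hypotheses of Proposition \ref{count} once $\eps_1$ is small. This proves the claim.

\emph{Step 3: summation.} Put $k=k(t)$ and $\lambda_l=1+r_l$, so that $\sum_l1/\lambda_l\le Ck$. For $x$ in $E_\eta$,
\[
\sum_{l\le L(x)}\min(o_l(x),\eta)\ge\eps_1\eta .
\]
If $c$ is small, the terms with $o_l(x)<c\eta/(k\lambda_l)$ contribute at most $\eps_1\eta/2$. Let $\sum'$ denote summation over the other terms. By the Cauchy--Schwarz inequality,
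\[
\eta^2\le Ck\,{\sum_{l\le L(x)}}'\ \lambda_l\min(o_l(x),\eta)^2 .
\]
Sum this over $x$ in $E_\eta$, using Step 2 and $n-1\le\kappa$. With $o_B=\sup_Bo_l$ for $B$ in $\mathcal B_l$, we get
\[
\eta^2\#E_\eta\le Ck\sum_l\lambda_l2^{l\kappa}\sum_{\substack{B\in\mathcal B_l\\ \eta\le Ck\lambda_lo_B}}\min(o_B,\eta)^2 .
\]
The sum of $\min(o_B,\eta)^2$ over dyadic $\eta\le Ck\lambda_lo_B$ is at most $Co_B^2\lambda_l\log k$. Hence
\[
\sum_\eta\eta^2\#E_\eta\le C\Lambda(t)\,\tau^{-\kappa}\sum_l\sum_{B\in\mathcal B_l}(1+r_l^2)\,r_l^\kappa o_B^2 .
\]
Since $r_l^\kappa o_B^2=r_l^{2\nu}\sup_B\omega_u(\cdot,r_l)^2$, Lemma \ref{energy} bounds the double sum by $C(\|u\|_\nu^2+\|u\|_{\nu+1}^2)$. This is \eqref{goal}.
\end{proof}

Next we show that a high derivative of a bounded quotient $g/f$ can be large only where $\beta_f$ or $\beta_g$ is not small, or where $f$ or $g$ is far from a polynomial.

\begin{Lemma}\label{leib}
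Let $f$ and $g=hf$ be tame, where $h$ is holomorphic and $|h|\le1$. If $i\ge1$ and $j\ge(n+1)m$, then
\[
t^{2(i+j-s)}\,\|(\partial^jh\,\partial^if)(\cdot,t)\|_2^2\le C_{i,j}\Lambda(t),\qquad t>0.
\]
\end{Lemma}

\begin{proof}
Fix $x$ and put $r=\sqrt t$. Let $F,G,H$ denote $f_{x,r},g_{x,r},h_{x,r}$. Let $B$ be the closed ball about $e_n$ of radius $1/8$, and $4B$ the concentric ball of radius $1/2$. Put
\[
a=\max_{4B}|F|,\qquad b=\max_{4B}\big(|\partial F|+|\partial G|\big),\qquad\omega=\omega_f(x,r)+\omega_g(x,r).
\]
We claim that
\begin{equation}\label{local}
|\partial^jH\,\partial^iF|^2(e_n)\le C\omega^2+C\int_B\big(|\partial F|^2\beta_F^{2n+2}+|\partial G|^2\beta_G^{2n+2}\big).
\end{equation}
Cauchy's estimates give $|\partial^jH(e_n)|\le C$ and $|\partial^iF(e_n)|\le Cb$. So we may assume that $b>C_0\omega$, with $C_0$ as large as we wish.

On $4B$, the functions $F$ and $G$ differ from polynomials of degree less than $m$ by $O(\omega)$ in the $C^1$ norm. All norms on these polynomials are equivalent, and $|G|\le|F|$. It follows that $b\le Ca$, that $\omega/a$ is small, and that
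\[
b^{2n+4}\le C\int_B\big(|\partial F|^{2n+4}+|\partial G|^{2n+4}\big).
\]
Moreover, $|F|\ge ca$ on some circle in $B$ which is centered at $e_n$ and lies in a complex line. Indeed, every non-zero polynomial is zero-free on some such circle, and the normalized polynomials form a compact set.

The function $F^{j+1}\partial^jH$ is a linear combination of products
\[
\partial^{l_0}G\,\partial^{l_1}F\cdots\partial^{l_j}F,\qquad l_0+\dots+l_j=j.
\]
On $B$, a factor of order $l$ is $O(a)$ for all $l$, is $O(b)$ for $l\ge1$, and is $O(\omega)$ for $l\ge m$. In each product either some order is at least $m$, or at least $n+1$ orders are positive. The maximum principle on the circle gives
\[
|\partial^jH(e_n)|\le C\big(\omega/a+(b/a)^{n+1}\big).
\]
So the left side of \eqref{local} is at most $C\omega^2+Cb^{2n+4}/a^{2n+2}$. On $B$ the denominators of $\beta_F$ and $\beta_G$ are $O(a)$, and \eqref{local} follows.

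Finally, undo the scaling in \eqref{local} and integrate over $x$. Lemma \ref{energy} bounds the first term by $Ct^{2s}$. Proposition \ref{main}, applied at heights comparable to $t$, and the right invariance of $dx$ bound the second by $Ct^{2s}\Lambda(t)$.
\end{proof}

\begin{Theorem}\label{dom}
Let $\nu>0$ and $(n-5)/2\le\nu\le n-1$. If $f,g\in\clh_\nu$ and $|g|\le|f|$ a.e.\ on $\partial\B^n$, then $g\in[f]$.
\end{Theorem}

\begin{proof}
By Theorem \ref{max}, $g=hf$ with $h$ holomorphic and $|h|\le1$. We pass to $U$, and by Lemma \ref{tame}(a) we may assume that $f$ and $g$ are tame. Let $\xi\in\clk_\nu$ be orthogonal to $[f]$. We must show that $\langle g,\xi\rangle=0$.

By Lemma \ref{tame}(b), $\langle h_tf,\xi\rangle=0$ for all $t>0$. Taylor's formula gives
\begin{equation}\label{split}
h_tf=g_t+\sum_{l=1}^{q-1}\frac{(-t)^l}{l!}(h\,\partial^lf)_t+h_tR^t,\qquad R^t=\frac{(-1)^q}{(q-1)!}\int_0^tv^{q-1}(\partial^qf)_v\,dv .
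\end{equation}
For holomorphic $F$ put $V[F](v)=v^{N-s}\|\partial^NF(\cdot,v)\|_2$. We compute inner products with $\xi$ by the polarized form of \eqref{norm} with $i=N$. Thus each term $F$ of \eqref{split} contributes at most $C\int V[F]\,V[\xi]\,dv/v$, and $V[\xi]\in L^2(dv/v)$.

First, $\|g_t\|_\nu\le\|g\|_\nu$ and $g_t\to g$ pointwise, so $\langle g_t,\xi\rangle\to\langle g,\xi\rangle$ as $t\to0$.

Second, by \eqref{norm} the function $\phi(v)=\sum_{i=q}^{N+q}v^{i-s}\|\partial^if(\cdot,v)\|_2$ is in $L^2(dv/v)$. Leibniz' rule and Cauchy's estimate give
\[
V[h_tR^t](v)\le C\int_v^{v+t}(v/\tilde v)^{N-s}\phi(\tilde v)\,\frac{d\tilde v}{\tilde v}.
\]
By Hardy's inequality and dominated convergence, this tends to $0$ in $L^2(dv/v)$ as $t\to0$.

Third, let $1\le l<q$. Then $\partial^N(h\,\partial^lf)$ is a sum of terms $\partial^jh\,\partial^if$ with $i+j=N+l$ and $i\ge1$. If $i<q$, then $j>(n+1)m$ and Lemma \ref{leib} applies. If $i\ge q$, we use Cauchy's estimate and the fact that $\phi$ is bounded, which follows from the mean value inequality in $w_n$. In both cases
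\[
\|(\partial^jh\,\partial^if)(\cdot,v)\|_2\le Cv^{s-N-l}\Lambda(v)^{1/2}.
\]
Since $l\ge1$, $N-s\ge1$ and $\Lambda$ is non-increasing,
\[
V[t^l(h\,\partial^lf)_t](v)\le C\,\frac{t^lv^{N-s}}{(v+t)^{N+l-s}}\,\Lambda(t)^{1/2}\le C\Lambda(t)^{1/2}\min\Big(\frac tv,\frac vt\Big).
\]

Combining these three estimates, as $t\to0$ we have
\[
|\langle g,\xi\rangle|\le o(1)+C\Lambda(t)^{1/2}\,\Xi(t),\qquad\Xi(t)=\int_0^\infty\min\Big(\frac tv,\frac vt\Big)V[\xi](v)\,\frac{dv}v .
\]
The function $\Xi$ is a multiplicative convolution of an $L^1$ function with an $L^2$ function, so it lies in $L^2(dt/t)$. By \eqref{diverge}, $\liminf_{t\to0}\Lambda(t)\,\Xi(t)^2=0$. Hence $\langle g,\xi\rangle=0$.
\end{proof}

The rigidity theorem is now immediate.

\begin{Theorem}\label{rigid}
Let $\nu>0$ and $(n-5)/2\le\nu\le n-1$. If $\clm$ is a submodule of $\clh_\nu$ and $X\colon\clm\to\clh_\nu$ is a module map, then $X\clm\subseteq\clm$. Consequently, quasi-similar submodules of $\clh_\nu$ are equal. In particular, this holds for $H^2_n$ when $2\le n\le7$.
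\end{Theorem}

\begin{proof}
By Lemma \ref{bdry} and Theorem \ref{dom}, $Xf\in[f]\subseteq\clm$ for every $f$ in $\clm$. So if $X\clm$ is dense in $\cln$, then $\cln\subseteq\clm$. A module map with dense range in the other direction gives the reverse inclusion.
\end{proof}

Since $\nu=n-1$ is allowed in Theorem \ref{dom} for every $n$, a weaker conclusion holds in all dimensions.

\begin{Corollary}
For every $n\ge2$, quasi-similar submodules of $H^2_n$ have the same closure in $\clh_{n-1}$, and hence in the Hardy and Bergman spaces.
\end{Corollary}

\section{High Dimensional Case}

We now show that some restriction on the dimension is necessary. Put
\[
Q=z_1^2+\dots+z_8^2,\qquad p=1-Q .
\]
Polynomials of this kind are familiar from the study of cyclic vectors (cf.\ \cite{APRSS}). We need a uniform estimate for division by $p$. In the next lemma, $\|\cdot\|_\mu$ is the norm of $\clh_\mu$ over $\B^8$.

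\begin{Lemma}\label{div}
There is a constant $C$ such that $\|u\|_{\mu+2}\le C\|pu\|_\mu$ for all integers $\mu\ge1$ and all polynomials $u$ on $\C^8$.
\end{Lemma}

\begin{proof}
On homogeneous polynomials of degree $k$, the inner product of $\clh_\mu$ is the Fischer inner product divided by $(\mu)_k$. For the Fischer inner product, multiplication by $Q$ is adjoint to $\sum\partial^2/\partial z_i^2$. So, for every $\mu$, the polynomials are the orthogonal sum of the spaces $\C[Q]Y$, where $Y$ runs through an orthogonal basis of homogeneous harmonic polynomials. Hence we may assume that $u=\sum_ju_jQ^jY$ with $\deg Y=l$. Put
\[
k_j=l+2j,\qquad D_j=\mu+k_j,\qquad\theta_j=\|Q^jY\|_\mu^2/D_j,\qquad S=\sum_j\theta_j|u_j|^2/D_j .
\]
With $u_{-1}=0$, we have
\[
\|u\|_{\mu+2}^2\le2\mu^2S,\qquad\|pu\|_\mu^2=\sum_jD_j\theta_j|u_j-u_{j-1}|^2 .
\]
The Laplacian of $Q^jY$ is $2j(2j+2l+6)Q^{j-1}Y$. Therefore
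\[
\frac{\theta_j}{\theta_{j-1}}=\frac{2j(2j+2l+6)}{D_j(D_j-1)}=1-\frac{L+bk_j}{D_j(D_j-1)},
\]
where $b=2\mu-7\ne0$ and $L=l(l+6)+\mu(\mu-1)$. In particular, $\theta_j\le C\theta_{j-1}$.

Let $\chi_j=(L+bk_j)/(L+|b|k_j)$, with $\chi_0=1$ if $L=k_0=0$. Then $|\chi_j|\le1$, and $\chi_j$ is non-increasing in $j$. We claim that for $j\ge1$
\begin{equation}\label{virial}
\chi_{j-1}-\chi_j\frac{\theta_j}{\theta_{j-1}}=(\chi_{j-1}-\chi_j)+\frac{(L+bk_j)^2}{(L+|b|k_j)D_j(D_j-1)}\ge\frac{c\mu}{D_{j-1}} .
\end{equation}
If $\mu\ge4$, then $b>0$ and $L+bk_j\ge\mu D_j/4$, which gives the claim. Let $\mu\le3$, so that $-5\le b\le-1$ and $D_j$ is comparable to $k_j$. If $L$ lies outside $[|b|k_j/2,\,2|b|k_j]$, the second term is at least $c/k_j$. Otherwise the first term is at least $4|b|L/(L+|b|k_j)^2\ge c/k_j$. This proves \eqref{virial}.

Summation by parts and the Cauchy--Schwarz inequality now give
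\[
c\mu S\le\sum_j\chi_j\theta_j\big(|u_j|^2-|u_{j-1}|^2\big)\le C\|pu\|_\mu\,S^{1/2}.
\]
Hence $\mu^2S\le C\|pu\|_\mu^2$.
\end{proof}

\begin{Theorem}\label{counter}
Let $n\ge9$. For all sufficiently small $\eps\ne0$, the submodules $[p]$ and $[p+\eps z_9^2]$ of $H^2_n$ are similar but distinct. Moreover, $|z_9^2|\le|p|$ on $\B^n$, while $z_9^2\notin[p]$.
\end{Theorem}

\begin{proof}
Write $x=(z_1,\dots,z_8)$ and $y=(z_9,\dots,z_n)$. Then $|p|\ge1-|x|^2\ge|z_9|^2$ on $\B^n$. Comparing the norms of monomials shows that
\begin{equation}\label{slice}
\Big\|\sum_\alpha y^\alpha u_\alpha(x)\Big\|^2_{H^2_n}=\sum_\alpha\frac{\alpha!}{|\alpha|!}\,\|u_\alpha\|^2_{1+|\alpha|}.
\end{equation}
Multiplication by $z_9^2$ raises $|\alpha|$ by two and does not increase $\alpha!/|\alpha|!$. So Lemma \ref{div} gives $\|z_9^2u\|\le C\|pu\|$ in $H^2_n$ for all polynomials $u$. If $C|\eps|<1$, the map $pu\mapsto(p+\eps z_9^2)u$ therefore extends to an invertible module map from $[p]$ onto $[p+\eps z_9^2]$.

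It remains to show that $z_9^2\notin[p]$. Otherwise, by \eqref{slice}, the constant $1$ is a limit of polynomial multiples of $p$ in $\clh_3$ over $\B^8$. Projecting on the summand with $Y=1$, we may take these multiples in $p\,\C[Q]$. But
\[
\|Q^j\|_3^2=\frac{4^j\,j!\,(4)_j}{(3)_{2j}}\asymp(j+1)^{3/2},
\]
so the functional $\sum u_jQ^j\mapsto\sum u_j$ is bounded. It annihilates $p\,\C[Q]$ and takes the value $1$ at $1$, a contradiction.
\end{proof}

In this example $p$ vanishes on a real sphere of dimension seven. On such a set, second order jets of Drury--Arveson functions carry bounded functionals, and one further complex variable is needed to distinguish $p$ from $p+\eps z_9^2$. When $n=8$, the zero set of $p$ already exceeds the dimension allowed by \eqref{range}, but no variable is left for the perturbation. We expect that Theorem \ref{rigid} holds for $H^2_8$, and we leave this as an open problem.

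\end{document}
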